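\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}

\title{Ergodic Mean Field Games: local minimizers beyond the Sobolev critical case and the optimal smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study viscous ergodic Mean Field Games systems with Neumann conditions, a Hamiltonian of growth $\gamma$, and a local coupling with $|f(x,m)|\le C_fm^{q-1}+K_f$. Let $p=N(q-1)/\gamma'$. For every mass critical or supercritical $q$, including Sobolev supercritical ones, we find a classical solution that minimizes the energy on a ball of $L^p$, provided that $C_f(1+K_f)^{p-1}$ is small. This condition is optimal up to a constant factor: when the same quantity is large, some coupling in the class admits no solution at all. At the mass critical exponent we prove nonexistence for asymptotically homogeneous Hamiltonians, and we find the exact constant for the quadratic one.
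\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35J50, 35B33, 35A01, 49N80}

\section{Introduction}

This paper is about the solvability of the ergodic Mean Field Games system
\begin{equation}\label{e:sys}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=f(x,m)&\text{in }\Omega\\
-\Delta m-\dive(m\nabla H(\nabla u))=0&\text{in }\Omega\\
\partial_nu=0,\quad \partial_nm+m\nabla H(\nabla u)\cdot n=0&\text{on }\partial\Omega\\
\int_\Omega m=1,\quad\int_\Omega u=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $C^3$. The Hamiltonian $H\in C^1(\R^N)$ is convex and satisfies
\begin{equation}\label{e:H}
C_H^{-1}|\xi|^\gamma-K_H\le H(\xi)\le C_H|\xi|^\gamma+K_H,
\end{equation}
with $\gamma>1$, $C_H>1$, $K_H>0$. The coupling $f$ is continuous on $\Ob\times[0,\infty)$, locally Lipschitz on $\Ob\times(0,\infty)$, and satisfies
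\begin{equation}\label{e:f}
|f(x,m)|\le C_fm^{q-1}+K_f,
\end{equation}
with $q>1$ and $C_f,K_f>0$. In a solution, $u\in C^2(\Ob)$ solves the first equation pointwise, while $m\ge0$ belongs to $W^{1,s}(\Omega)$ for all $s<\infty$ and solves the second one weakly.

\medskip

Systems of this kind describe the equilibria of games with a continuum of identical players, in the theory of Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. When $f$ decreases in $m$, players are attracted by crowded regions, and diffusion has to prevent the population from collapsing. This competition can be read in the energy
\[
\Ecal(m,w)=\Jcal(m,w)+\int_\Omega F(x,m)\,dx,\qquad
\Jcal(m,w)=\int_\Omega mL\Big(-\frac wm\Big)dx,
\]
where $L$ is the Legendre transform of $H$ and $F(x,m)=\int_0^mf(x,t)\,dt$. The constraint $\Kcal$ consists of the pairs $(m,w)\in L^1(\Omega)\times L^1(\Omega;\R^N)$ such that $m\ge0$, $\int_\Omega m=1$ and
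\begin{equation}\label{e:K}
-\int_\Omega m\Delta\phi=\int_\Omega w\cdot\nabla\phi
\qquad\text{for all }\phi\in C^2(\Ob)\text{ with }\partial_n\phi=0 .
\end{equation}
Cirant \cite{C16} singled out the mass critical and the Sobolev critical exponents
\[
\bar q=1+\frac{\gamma'}N,\qquad q_c=1+\frac{\gamma'}{N-\gamma'}\quad(q_c=+\infty\text{ if }\gamma'\ge N).
\]
On the torus he obtained solutions for $q<\bar q$, and for $q<q_c$ if $C_f$ is small. Variational methods were developed in \cite{CC1,CC2,MS}.

The closest result to ours is Theorem 1.1 of Cirant, Cosenza and Verzini \cite{CCV}. It gives solutions of \eqref{e:sys} that are global minimizers of $\Ecal$ if $q<\bar q$, or if $q=\bar q$ and $C_f$ is small. For $\bar q<q<q_c$ it gives minimizers on a ball of $L^q$, under a condition that amounts to the smallness of $C_f(1+K_f)^{q-1}$. For $q=q_c$ it requires that $C_f$, $K_f$ and $K_H$ all be small. The case $q>q_c$ is not covered.

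Later works on $\R^N$ deal with the critical mass \cite{CKWZ}, with mountain pass solutions for $q<q_c$ \cite{KTZ}, and with radial or quadratic problems up to $q=q_c$ \cite{LLWW,VY}. Mountain pass solutions of the quadratic Neumann problem are found in \cite{CRZ}. Nonexistence is known on $\R^N$, through Pohozaev and virial identities \cite{C16,CG,CKWZ}. The paper \cite{CG} also treats small couplings of arbitrary power growth, for the quadratic time-dependent system.

Our goal is to cover all exponents and to determine how much smallness is needed. We set
\begin{equation}\label{e:Theta}
p=\frac{N(q-1)}{\gamma'},\qquad \Theta=C_f(1+K_f)^{p-1}.
\end{equation}
Thus $p=1$ if $q=\bar q$, $1<p<q$ if $\bar q<q<q_c$, and $p=q$ if $q=q_c$.

\begin{theorem}\label{th:ex}
Let $q\ge\bar q$, and assume \eqref{e:H} and \eqref{e:f}. There are $\theta_0,\eta,C>0$, depending only on $\Omega,q,\gamma,C_H,K_H$, with the following property. If $\Theta\le\theta_0$, then \eqref{e:sys} has a solution $(u,\lambda,m)$ with $u\in C^{2,\alpha}(\Ob)$ for all $\alpha\in(0,1)$ and
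\[
0<m\le C(1+K_f)^{N/\gamma'}.
\]
Moreover, $(m,-m\nabla H(\nabla u))$ is a minimizer of $\Ecal$ on
\[
\mathcal B=\big\{(m',w')\in\Kcal:\ m'\in L^q(\Omega),\ C_f\|m'\|_p^{q-1}<\eta\big\}.
\]
\end{theorem}

There is no upper bound on $q$, and $K_f$ and $K_H$ are arbitrary. For $q=\bar q$ the minimizer is global. For $q>\bar q$ the exponent $p$ in the definition of $\mathcal B$ cannot be lowered (Remark \ref{r:p}).

Our second result shows that the condition on $\Theta$ is needed for the existence of any solution, minimizing or not. When $q=\bar q$ we assume that
\begin{equation}\label{e:hom}
\xi\cdot\nabla H(\xi)-\gamma H(\xi)=o(|\xi|^\gamma)\qquad\text{as }|\xi|\to\infty .
\end{equation}
This holds for all $\gamma$-homogeneous Hamiltonians, and for $(1+|\xi|^2)^{\gamma/2}$.

\begin{theorem}\label{th:non}
Assume \eqref{e:H}, and let either
\begin{enumerate}
\item $q>\bar q$, or
\item $q=\bar q$ and \eqref{e:hom} hold.
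\end{enumerate}
There is $\theta_1=\theta_1(\Omega,H,q)$ such that, for all $C_f,K_f>0$ with $\Theta\ge\theta_1$, there exists a coupling $f$ satisfying \eqref{e:f} for which \eqref{e:sys} has no solution. This $f$ is locally Lipschitz on $\R^N\times[0,\infty)$ and nonincreasing in $m$.
\end{theorem}

In these cases, on every domain, the best bound on $C_f$ that guarantees solvability is therefore comparable to $(1+K_f)^{1-p}$. The exponent $q_c$ plays no role in it. In the quadratic mass critical case we can compute the bound exactly. Let $Q$ be the positive radial solution in $H^1(\R^N)$ of $-\Delta Q+Q=Q^{1+4/N}$.

\begin{theorem}\label{th:quad}
Let $H(\xi)=|\xi|^2$, $q=\bar q=1+2/N$ and $C^*=\big(\frac12\int_{\R^N}Q^2\big)^{2/N}$.
\begin{enumerate}
\item If $C_f<C^*$, then \eqref{e:sys} has a solution for every $K_f$ and every $f$ satisfying \eqref{e:f}.
\item If $C_f>C^*$, then there are $K_f$ and $f$ satisfying \eqref{e:f} for which \eqref{e:sys} has no solution.
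\end{enumerate}
\end{theorem}

The first statement follows in a routine way from Weinstein's inequality \cite{W}, and half the mass of $Q$ is familiar from boundary concentration \cite{PPVV}. The new part is the second statement.

\medskip

Truncating a small supercritical nonlinearity is a classical way to obtain solutions. The difficulty in Theorem \ref{th:ex} is minimality against unbounded competitors. These cannot be cut at a given height, because of the constraint \eqref{e:K}, and for $q>q_c$ the $L^q$ norm is not controlled by $\Jcal$. We therefore modify the Lagrangian as well, lowering it at high speeds. A truncated Gagliardo--Nirenberg inequality (Proposition \ref{p:GN}) shows that the kinetic energy set aside in this way pays for the truncation of $f$. No maximal regularity for the Hamilton--Jacobi equation is needed.

The couplings of Theorem \ref{th:non} have the form
\begin{equation}\label{e:fg}
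f(x,m)=-\min\{g(m),\,A|x-x_0|^{-\gamma'}\},\qquad x_0\in\partial\Omega,
\end{equation}
with $A$ large. The cap yields Harnack inequalities on annuli around $x_0$. It is also a supercritical Hardy potential, so it cannot be active on a whole annulus that is small compared with the scale set by $\lambda$. Together these facts bound the total mass of $m$.

Some dependence on $x$ is unavoidable in these examples, since otherwise constants solve \eqref{e:sys}. Our optimality statements concern the class \eqref{e:f}, and we make no nonexistence claim for pure powers. We leave open the case $C_f=C^*$ of Theorem \ref{th:quad}, the exact constants in the other cases, and whether \eqref{e:hom} can be dropped. Without \eqref{e:hom} we lose a logarithm (Remark \ref{r:log}).

\bigskip

\textbf{Notations.} We write $\|\cdot\|_s$ for the norm of $L^s$, $\gamma'=\gamma/(\gamma-1)$, and $B_r=B_r(0)$. The Hardy--Littlewood maximal operator is $\Mcal$. In maximal functions and convolutions, functions on $\Omega$ are extended by zero. Positive constants $c,C$ may change from line to line, and never depend on the coupling unless this is stated.

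\section{Preliminaries}

\subsection{The Lagrangian}

Convexity and \eqref{e:H} give
\begin{equation}\label{e:L}
|\nabla H(\xi)|\le C(1+|\xi|^{\gamma-1}),\qquad c|b|^{\gamma'}-K_H\le L(b)\le C|b|^{\gamma'}+K_H .
\end{equation}
Moreover $L(b)+H(\xi)\ge b\cdot\xi$, with equality if and only if $b=\nabla H(\xi)$. For $m\ge0$ we understand $mL(-w/m)$ as $\sup_\xi(-w\cdot\xi-mH(\xi))$. This function is convex and lower semicontinuous in $(m,w)$. At $m=0$ it equals $0$ if $w=0$ and $+\infty$ otherwise, and we use the same convention for $|w|^{\gamma'}m^{1-\gamma'}$.

\begin{lemma}\label{l:L}
Let $P\ge1$ and $\tilde H(\xi)=H(\xi)+(|\xi|-P)_+^\gamma$, with Legendre transform $\tilde L$. Then $\tilde H$ is convex, of class $C^1$, and satisfies \eqref{e:H} with $C_H+1$ in place of $C_H$. There is $C_0\ge1$, independent of $P$, such that for $B=C_0P^{\gamma-1}$
\begin{equation}\label{e:gap}
L(b)-\tilde L(b)\ge C_0^{-\gamma'}(|b|-B)_+^{\gamma'}\qquad\text{for all }b\in\R^N.
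\end{equation}
If $|\xi|\le P$, then $b=\nabla H(\xi)=\nabla\tilde H(\xi)$ satisfies $|b|\le B$ and $L(b)=\tilde L(b)$.
\end{lemma}

\begin{proof}
The properties of $\tilde H$ are clear. Every $b$ equals $\nabla\tilde H(\xi)$ for some $\xi$, and then
\[
L(b)\ge b\cdot\xi-H(\xi)=\tilde L(b)+(|\xi|-P)_+^\gamma,
\]
with equality if $|\xi|\le P$. By \eqref{e:L} applied to $\tilde H$, we have $|b|\le C_0\big(P^{\gamma-1}+(|\xi|-P)_+^{\gamma-1}\big)$. All claims follow.
\end{proof}

\subsection{Fokker--Planck equations}

We use the following classical facts.

\begin{itemize}
\item[(F1)] If $b\in L^\infty(\Omega;\R^N)$, there is a unique $m\in H^1(\Omega)$ with $\int_\Omega m=1$ and $\int_\Omega(\nabla m+mb)\cdot\nabla\phi=0$ for all $\phi\in H^1(\Omega)$. It belongs to $W^{1,s}(\Omega)$ for all $s<\infty$, and it is positive on $\Ob$ \cite[Theorems II.4.4, II.4.5, II.4.7]{B}.
\item[(F2)] There is $r_0(\Omega)>0$ such that, if $x\in\Ob$, $r\le r_0$ and $|b|\le\beta/r$ on $\Omega\cap B_r(x)$, then $\sup m\le C(\Omega,\beta)\inf m$ on $\Omega\cap B_{r/2}(x)$. This is the Harnack inequality \cite[Theorem 8.20]{GT}. Near $\partial\Omega$ it is applied after flattening and even reflection.
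\item[(F3)] The symmetric kernel of the Neumann heat semigroup $S_t$ satisfies
\[
S_t(x,y)+\sqrt t\,|\nabla_xS_t(x,y)|\le Ct^{-N/2}e^{-c|x-y|^2/t},\qquad 0<t\le1,
\]
see \cite[Chapter VI]{GM}. In particular $\|S_{\ell^2}m\|_\infty\le C\ell^{-N/s}\|m\|_s$ for $\ell\le1$ and $s\ge1$.
\end{itemize}

\begin{lemma}\label{l:rep}
Let $(m,w)\in\Kcal$ and $0<\ell\le1$. Then, almost everywhere,
\begin{equation}\label{e:rep}
|m-S_{\ell^2}m|\le k_\ell*|w|\le C\ell\,\Mcal|w|,
\end{equation}
where $\|k_\ell\|_1\le C\ell$ and $k_1\in L^s(\R^N)$ whenever $0\le1-1/s<1/N$. If $w=-mb$ with $b$ bounded, then $m$ is the solution in {\rm(F1)}.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\Omega)$, use $S_t\psi$ in \eqref{e:K} and integrate in $t$. This gives
\[
\int_\Omega(m-S_{\ell^2}m)\psi=\int_0^{\ell^2}\!\!\int_\Omega w\cdot\nabla S_t\psi\,dx\,dt .
\]
By (F3), the first inequality holds with $k_\ell(z)=C\int_0^{\ell^2}t^{-(N+1)/2}e^{-c|z|^2/t}dt$. This kernel has the stated integrability. It is radially decreasing, which gives the second inequality.

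If $|w|\le Cm$, then $m\le C+Ck_1*m$, and finitely many applications of Young's inequality give $m\in L^\infty$. Hence there is $\hat m\in H^1(\Omega)$ with $\int\hat m=1$ and $\int\nabla\hat m\cdot\nabla\phi=\int w\cdot\nabla\phi$ for all $\phi\in H^1(\Omega)$. By \eqref{e:K}, $m-\hat m$ is orthogonal to every smooth function of zero mean. Thus $m=\hat m$.
\end{proof}

The next inequality bounds the part of $m$ above a given height by the part of the kinetic energy above a given speed. We choose the scale $\ell$ pointwise, as in Hedberg's proof of the Sobolev inequality \cite{He}.

\begin{proposition}\label{p:GN}
Let $q\ge\bar q$. There are $C_1,C_2$, depending only on $\Omega,q,\gamma$, such that for $B\ge1$, $M=C_1B^N$ and $(m,w)\in\Kcal$ with $m\in L^q\cap L^p$,
\[
\int_{\{m>M\}}m^q\le C_2\big(\|m\|_p^{q-1}+M^{q-\bar q}\big)D,
\qquad\text{where }D=\int_\Omega\frac{(|w|-Bm)_+^{\gamma'}}{m^{\gamma'-1}} .
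\]
\end{proposition}

\begin{proof}
We may assume $D<\infty$. Set
\[
Z=\|m\|_p^{q-1},\qquad h=(|w|-Bm)_+,\qquad E=\{m>M\},\qquad E'=E\cup\{h>BM\}.
\]
Then
\begin{equation}\label{e:split}
|w|\le2BM+Bm\one_E+h\one_{E'} .
\end{equation}
By (F3) and \eqref{e:rep}, there is $C_*$ such that, for a.e.\ $x$ and all $\ell\in(0,1]$,
\[
m(x)\le C_*\min\{\ell^{-N},\ell^{-N/p}\|m\|_p\}+C_*\ell\,\Mcal|w|(x).
\]
For $x\in E$ we choose
\[
\ell=\min\Big\{\Big(\frac{4C_*}{m(x)}\Big)^{1/N},\Big(\frac{4C_*\|m\|_p}{m(x)}\Big)^{p/N}\Big\}.
\]
Then the first term on the right is at most $m(x)/4$. Also $\ell B\le\eps:=(4C_*/C_1)^{1/N}$. We take $C_1$ so large that $\eps\le1$ and $2C_*\eps\le1/4$. Since $p/N=(q-1)/\gamma'$, \eqref{e:split} gives
\[
m\le C\eps\,\Mcal(m\one_E)+CZ^{1/\gamma'}m^{-(q-1)/\gamma'}\Mcal(h\one_{E'})\qquad\text{a.e.\ on }E.
\]
One of the two terms is at least $m/2$. Hence, with $r=\gamma'q/(\gamma'+q-1)\in(1,\gamma')$,
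\[
m^q\le C\eps^q\,\Mcal(m\one_E)^q+CZ^{r/\gamma'}\Mcal(h\one_{E'})^r\qquad\text{a.e.\ on }E.
\]
Let $I=\int_Em^q<\infty$. We integrate, use the maximal theorem in $L^q$ and in $L^r$, and fix $C_1$ so large that the first term is absorbed. H\"older's inequality then yields
\[
I\le CZ^{r/\gamma'}\int_{E'}h^r\le C(ZD)^{r/\gamma'}\Big(\int_{E'}m^q\Big)^{1-r/\gamma'}.
\]
On $E'\setminus E$ we have $m\le M$ and $h^{\gamma'}m^{1-\gamma'}\ge B^{\gamma'}M$. Therefore
\[
\int_{E'}m^q\le I+M^{q-1}B^{-\gamma'}D=I+CM^{q-\bar q}D,
\]
and we conclude by Young's inequality.
\end{proof}

\subsection{Hamilton--Jacobi equations}

Gradient bounds of the following type go back to Lions \cite{L}. We include a proof, because we need them to be local up to the boundary and uniform in $H$. It uses the rescaling
\begin{equation}\label{e:scale}
v(y)=\ell^{\gamma'-2}\big(u(x+\ell y)-u(x)\big),\qquad H^\ell(\xi)=\ell^{\gamma'}H(\ell^{1-\gamma'}\xi),
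\end{equation}
which turns $-\Delta u+H(\nabla u)=h$ into $-\Delta v+H^\ell(\nabla v)=\ell^{\gamma'}h(x+\ell y)$. The function $H^\ell$ satisfies \eqref{e:H} with $\ell^{\gamma'}K_H$ in place of $K_H$. So, as $\ell\to0$, a subsequence converges locally uniformly to a convex $H_\infty$ with $C_H^{-1}|\xi|^\gamma\le H_\infty(\xi)\le C_H|\xi|^\gamma$.

\begin{lemma}\label{l:grad}
Let $u\in W^{2,s}(\Omega)$ for all $s<\infty$, with $-\Delta u+H(\nabla u)=h$ and $\partial_nu=0$. Then, for $x\in\Ob$ and $r>0$,
\[
|\nabla u(x)|^\gamma+|\nabla H(\nabla u(x))|^{\gamma'}\le C\big(1+r^{-\gamma'}+\|h\|_{L^\infty(\Omega\cap B_r(x))}\big),
\]
where $C$ depends only on $\Omega,\gamma,C_H,K_H$.
\end{lemma}

\begin{proof}
By \eqref{e:L} it suffices to bound the first term. Suppose that this bound fails with $C=j$ for some $H_j,u_j,h_j,x_j,r_j$. Let $y_j$ maximize $(r_j-|y-x_j|)|\nabla u_j(y)|^{\gamma-1}$ over $\Ob\cap\overline{B_{r_j}(x_j)}$. Put $\ell_j=|\nabla u_j(y_j)|^{1-\gamma}$ and $d_j=r_j-|y_j-x_j|$. Then
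\[
d_j/\ell_j\to\infty,\qquad \ell_j^{\gamma'}\big(1+\|h_j\|_{L^\infty(\Omega\cap B_{r_j}(x_j))}\big)\to0,
\]
and $|\nabla u_j|^{\gamma-1}\le2/\ell_j$ on $\Omega\cap B_{d_j/2}(y_j)$.

We rescale by \eqref{e:scale} around $y_j$ and use local $W^{2,s}$ estimates up to the boundary. A subsequence converges in $C^1_{\rm loc}$ to a solution of $\Delta v=H_\infty(\nabla v)$, either on $\R^N$ or on a half-space with the Neumann condition. Its gradient is bounded, and $|\nabla v(0)|=1$. In the second case we extend $v$ evenly.

Since $\Delta v\in W^{1,s}_{\rm loc}(\R^N)$, we have $v\in W^{3,s}_{\rm loc}(\R^N)$. Let $z=|\nabla v|^2$. As $H_\infty$ is locally Lipschitz, $|\nabla v\cdot\nabla\Delta v|\le C|D^2v\,\nabla v|\le C|\nabla z|$. Also $|D^2v|^2\ge(\Delta v)^2/N\ge cz^\gamma$. Hence
\[
\Delta z\ge cz^\gamma-C|\nabla z|\qquad\text{a.e.\ in }\R^N.
\]
The function $z-\eps\sqrt{1+|y|^2}$ attains its maximum at a point where $z\ge1$ and $|\nabla z|\le\eps$. Bony's maximum principle gives $c\le C\eps$, which is false for small $\eps$.
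\end{proof}

Consider now the ergodic problem
\begin{equation}\label{e:HJ}
-\Delta u+H(\nabla u)+\lambda=V\ \text{ in }\Omega,\qquad\partial_nu=0,\qquad\textstyle\int_\Omega u=0 .
\end{equation}
Let $u\in C^2(\Ob)$ be a solution. At its extremum points $\nabla u=0$ and $D^2u$ is semidefinite, even when they lie on $\partial\Omega$. Therefore
\begin{equation}\label{e:lam}
\min V\le\lambda+H(0)\le\max V .
\end{equation}

\begin{lemma}\label{l:HJ}
Let $V\in L^\infty(\Omega)$. Then \eqref{e:HJ} has a solution with $u\in W^{2,s}(\Omega)$ for all $s<\infty$ and $\|\nabla u\|_\infty^\gamma\le C(1+\|V\|_\infty)$, where $C=C(\Omega,\gamma,C_H,K_H)$. For every solution with this regularity and every $(m,w)\in\Kcal$,
\begin{equation}\label{e:dual}
\lambda\le\Jcal(m,w)+\int_\Omega Vm,
\end{equation}
with equality if and only if $w=-m\nabla H(\nabla u)$.
\end{lemma}

\begin{proof}
Let $V$ be smooth. Consider the compact map $v\mapsto u$ on $C^1(\Ob)$ defined by $-\Delta u+\lambda=tV-aH(\nabla v)$, $\partial_nu=0$, $\int u=0$. For $t=0$ and $a\in[0,1]$, its only fixed point is $0$, by \eqref{e:lam}, the strong maximum principle and Hopf's lemma. For $a=1$ and $t\in[0,1]$, its fixed points satisfy the stated bound, by \eqref{e:lam} and Lemma \ref{l:grad}. The Leray--Schauder degree gives a solution. Bounded $V$ are treated by approximation.

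By Lemma \ref{l:rep}, $m\in L^s$ for some $s>1$, so by density $u$ is admissible in \eqref{e:K}. Hence
\[
\Jcal(m,w)+\int_\Omega Vm-\lambda=\int_\Omega\Big[mL\Big(-\frac wm\Big)+w\cdot\nabla u+mH(\nabla u)\Big].
\]
The integrand is nonnegative, and it vanishes exactly where $w=-m\nabla H(\nabla u)$.
\end{proof}

\section{Existence of a solution}

We first treat bounded couplings. We then apply the result to a truncated problem and compare the two energies.

\subsection{Minimization and convex duality for bounded couplings}

The next proof follows the linearization and duality scheme of \cite{CC2,CCV}.

\begin{proposition}\label{p:bdd}
Suppose that $|f|\le T$ with $T\ge1$. Then \eqref{e:sys} has a solution such that $(m,-m\nabla H(\nabla u))$ minimizes $\Ecal$ on $\Kcal$. Moreover $m>0$ on $\Ob$, $u\in C^{2,\alpha}(\Ob)$ for all $\alpha\in(0,1)$, and
\[
\|\nabla u\|_\infty^\gamma\le C_3T,\qquad C_3=C_3(\Omega,\gamma,C_H,K_H)\ge1 .
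\]
\end{proposition}

\begin{proof}
Let $(m_j,w_j)$ be a minimizing sequence. By \eqref{e:L}, $\int|w_j|^{\gamma'}m_j^{1-\gamma'}$ is bounded, and hence so is $\|w_j\|_1$. By Lemma \ref{l:rep}, $m_j$ is bounded in $L^s$ for some $s>1$. By H\"older's inequality, $w_j$ is then bounded in $L^r$ for some $r>1$.

Furthermore $\|m_j-S_{\ell^2}m_j\|_1\le C\ell\|w_j\|_1$, and $S_{\ell^2}m_j$ is bounded in $C^1$ for fixed $\ell$. So, along a subsequence, $m_j\to m$ in $L^1$ and $w_j\rightharpoonup w$ in $L^r$, with $(m,w)\in\Kcal$. The functional $\Jcal$ is convex and lower semicontinuous, and $\int F(x,m)$ is continuous on $L^1$. Thus $(m,w)$ is a minimizer.

Let $V=f(\cdot,m)$. Comparing $(m,w)$ with $(1-t)(m,w)+t(m',w')$, using the convexity of $\Jcal$ and letting $t\downarrow0$, we find
\[
\Jcal(m,w)+\int_\Omega Vm\le\Jcal(m',w')+\int_\Omega Vm'\qquad\text{for all }(m',w')\in\Kcal .
\]
Let $(u,\lambda)$ be given by Lemma \ref{l:HJ}. Take for $m'$ the solution in (F1) with $b=\nabla H(\nabla u)$, and $w'=-m'b$. The right-hand side then equals $\lambda$. So equality holds in \eqref{e:dual} for $(m,w)$, and $w=-mb$. By Lemma \ref{l:rep}, $m=m'$. In particular $V\in C^\alpha(\Ob)$ for all $\alpha<1$, and Schauder estimates complete the proof.
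\end{proof}

\subsection{Truncation of the Hamiltonian and of the coupling}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $C_3$ be the constant of Proposition \ref{p:bdd} that corresponds to $C_H+1$. Set
\[
T=2(1+K_f),\qquad P=(C_3T)^{1/\gamma},\qquad B=C_0P^{\gamma-1},\qquad M=C_1B^N .
\]
Then $M=C(1+K_f)^{N/\gamma'}$, so that
\begin{equation}\label{e:M}
C_fM^{q-1}\le C\Theta(1+K_f),\qquad C_fM^{q-\bar q}\le C\Theta .
\end{equation}
Define $M'$ by $C_f(M')^{q-1}=1+K_f$. If $\theta_0$ is small, then $M\le M'$.

Let $\tilde H$ be as in Lemma \ref{l:L}, and let $\tilde f(x,m)=f(x,\min\{m,M'\})$, so that $|\tilde f|\le T$. Denote by $\tilde F$ and $\tilde\Ecal$ the corresponding primitive and energy. Proposition \ref{p:bdd} gives a solution $(u,\lambda,m)$ of the system with data $\tilde H,\tilde f$. It satisfies $|\nabla u|\le P$, and $(m,w)=(m,-m\nabla\tilde H(\nabla u))$ minimizes $\tilde\Ecal$ on $\Kcal$.

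By Lemma \ref{l:L}, $w=-m\nabla H(\nabla u)$ and $|w|\le Bm$. Proposition \ref{p:GN}, with $D=0$, gives $m\le M\le M'$. Therefore $(u,\lambda,m)$ solves \eqref{e:sys}, and $\Ecal(m,w)=\tilde\Ecal(m,w)$. Interpolating between $L^1$ and $L^\infty$, we also get
\begin{equation}\label{e:in}
C_f\|m\|_p^{q-1}\le C_fM^{q-\bar q}\le C\Theta .
\end{equation}

Now let $(m',w')\in\mathcal B$ have finite energy, and let $D$ be the associated quantity in Proposition \ref{p:GN}. We have $f(x,t)=\tilde f(x,t)$ for $t\le M'$, and $|f-\tilde f|(x,t)\le4C_ft^{q-1}$ for $t>M'$. By \eqref{e:gap}, Proposition \ref{p:GN} and \eqref{e:M},
\[
\Ecal(m',w')-\tilde\Ecal(m',w')\ge C_0^{-\gamma'}D-4C_f\int_{\{m'>M\}}(m')^q
\ge\big[C_0^{-\gamma'}-4C_2(\eta+C\Theta)\big]D .
\]
We choose $\eta=C_0^{-\gamma'}/(8C_2)$, and then $\theta_0$ so small that $C\theta_0<\eta$ here and in \eqref{e:in}. Then $(m,w)\in\mathcal B$, and
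\[
\Ecal(m',w')\ge\tilde\Ecal(m',w')\ge\tilde\Ecal(m,w)=\Ecal(m,w).\qedhere
\]
\end{proof}

For later use, fix a probability density $\zeta\in C_c^1(B_1)$ with $\int|\nabla\zeta|^{\gamma'}\zeta^{1-\gamma'}<\infty$. If $B_s(x_1)\subset\Omega$ and $\zeta_s=s^{-N}\zeta((\cdot-x_1)/s)$, then
\begin{equation}\label{e:bump}
(\zeta_s,\nabla\zeta_s)\in\Kcal,\qquad\Jcal(\zeta_s,\nabla\zeta_s)\le C_4s^{-\gamma'} .
\end{equation}

\begin{remark}\label{r:p}
Let $q>\bar q$ and $f=-C_fm^{q-1}$. Take any $(m,w)\in\Kcal$ with $m\in L^q$ and finite energy. For $R>0$ put $t=Rs^{N-N/p}$ and $(m_s,w_s)=(1-t)(m,w)+t(\zeta_s,\nabla\zeta_s)$. By the convexity of $\Jcal$ and the inequality $(a+b)^q\ge a^q+b^q$,
\[
\Ecal(m_s,w_s)-\Ecal(m,w)\le ts^{-\gamma'}\big(C_4-cC_fR^{q-1}+o(1)\big)\qquad\text{as }s\to0 .
\]
On the other hand, $\|t\zeta_s\|_r=CRs^{N/r-N/p}$. So $\Ecal$ has no local minimizer with respect to the $L^r$ distance between densities if $1\le r<p$. Taking $r=p$, we also see that Theorem \ref{th:ex} fails for large $\eta$.
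\end{remark}

\section{Nonexistence of solutions}

We choose coordinates so that $0\in\partial\Omega$, with inner normal $e_N$, and we let $d$ be the diameter of $\Omega$. Since $\Omega$ is smooth and connected, there is $s_0\in(0,r_0]$ such that the following holds for $0<s\le s_0$ and $R\ge s$. The ball $B_s(2se_N)$ lies in $\Omega$, and any two points of
\[
\Sigma(s,R)=\{x\in\Ob:\ s\le|x|\le R\}
\]
are joined in $\Ob\setminus B_{s/2}$ by a curve of length at most $CR$. We fix any
\begin{equation}\label{e:A}
A\ge3^{\gamma'}(C_4+1)+K_Hd^{\gamma'} .
\end{equation}
Let $g:[0,\infty)\to(0,\infty)$ be nondecreasing and locally Lipschitz, and let $f$ be given by \eqref{e:fg} with $x_0=0$. Then $f$ is locally Lipschitz on $\R^N\times[0,\infty)$ and nonincreasing in $m$. In this section constants may depend on $\Omega,H,A$, but not on $g$.

\subsection{A priori estimates}

Suppose that $(u,\lambda,m)$ solves \eqref{e:sys}. We write
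\[
V=f(\cdot,m),\qquad b=\nabla H(\nabla u),\qquad \rho=\min\big\{d,(4A/|\lambda|)^{1/\gamma'}\big\},
\]
with $\rho=d$ if $\lambda=0$. Thus $|\lambda|\le4A\rho^{-\gamma'}$. By \eqref{e:lam} we have $\lambda\le K_H$. In view of \eqref{e:A},
\begin{equation}\label{e:rho}
\rho<d\quad\Longrightarrow\quad-\lambda=4A\rho^{-\gamma'}>4K_H .
\end{equation}
Since $|V|\le A|x|^{-\gamma'}$, Lemma \ref{l:grad} with $r=|x|/2$ gives
\begin{equation}\label{e:gradA}
|\nabla u(x)|^\gamma+|b(x)|^{\gamma'}\le C\big(|x|^{-\gamma'}+\rho^{-\gamma'}\big).
\end{equation}
Applying (F2) along a chain of balls of radius $s/4$, we deduce that
\begin{equation}\label{e:harn}
\max_{\Sigma(s,R)}m\le C(R/s)\min_{\Sigma(s,R)}m\qquad\text{for }s\le\min\{s_0,\rho\},\ R\ge s,
\end{equation}
where $C(R/s)$ denotes a constant that also depends on the ratio $R/s$.

\begin{lemma}\label{l:key}
There are $c\in(0,1)$ and $C>0$ such that every solution satisfies
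\begin{gather}
g(c\,m(x))\le C|x|^{-\gamma'}\qquad\text{for }x\in\Ob,\ 0<|x|\le2\rho,\label{e:point}\\
\int_{\Omega\cap B_{2\rho}}m\ge c .\label{e:mass}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\eps=\min\{s_0/d,\,(8A)^{-1/\gamma'},\,1/3\}$. Given $x$ as in \eqref{e:point}, let $s=\eps|x|/2\le\eps\rho$. Suppose that $V(y)=-A|y|^{-\gamma'}$ for all $y\in B_s(2se_N)$. Then \eqref{e:dual}, \eqref{e:bump} and \eqref{e:A} give
\[
\lambda\le C_4s^{-\gamma'}-A(3s)^{-\gamma'}\le-s^{-\gamma'}\le-8A\rho^{-\gamma'},
\]
which is impossible. So there is $y\in B_s(2se_N)$ with $g(m(y))<A|y|^{-\gamma'}\le As^{-\gamma'}$. Both $x$ and $y$ lie in $\Sigma(s,|x|)$, and hence $c\,m(x)\le m(y)$ by \eqref{e:harn}. This proves \eqref{e:point}.

For \eqref{e:mass} we may assume that $\Omega\not\subset B_{2\rho}$, so that \eqref{e:rho} applies. Let $\Lcal=-\Delta+b\cdot\nabla$. In $\Omega\setminus B_\rho$ we have
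\[
\Lcal u=V-\lambda+L(b)\ge-A\rho^{-\gamma'}+4A\rho^{-\gamma'}-K_H\ge2A\rho^{-\gamma'} .
\]
Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ in $B_\rho$, $\chi=1$ outside $B_{2\rho}$, and $\rho|\nabla\chi|+\rho^2|D^2\chi|\le C$. Let $\bar u$ be the value of $u$ at a point of $\Sigma=\Sigma(\rho,2\rho)$. Since $\Sigma\subset\Sigma(\eps\rho,2\rho)$, integrating \eqref{e:gradA} along curves gives $|u-\bar u|\le C\rho^{2-\gamma'}$ on $\Sigma$. Hence $\phi=\chi(u-\bar u)$ satisfies
\[
\Lcal\phi\ge2A\rho^{-\gamma'}\chi-C\rho^{-\gamma'}\one_\Sigma\ \text{ in }\Omega,\qquad
|\partial_n\phi|\le C\rho^{1-\gamma'}\one_\Sigma\ \text{ on }\partial\Omega .
\]
The Fokker--Planck equation gives $\int_\Omega m\Lcal\phi=-\int_{\partial\Omega}m\,\partial_n\phi$. The surface measure of $\partial\Omega\cap\Sigma$ is at most $C\rho^{N-1}$. Using \eqref{e:harn} with $s=\eps\rho$ and $R=2\rho$, we obtain
\[
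\int_{\Omega\setminus B_{2\rho}}m\le C\rho^N\max_\Sigma m\le C\int_{B_s(2se_N)}m\le C\int_{\Omega\cap B_{2\rho}}m .
\]
Since $\int_\Omega m=1$, \eqref{e:mass} follows.
\end{proof}

\subsection{The mass supercritical case}

\begin{proposition}\label{p:int}
There is $c_0>0$, independent of $g$, such that \eqref{e:sys} has no solution if
\[
\int_0^\infty(1+g(t))^{-N/\gamma'}dt<c_0 .
\]
\end{proposition}

\begin{proof}
Suppose that there is a solution. If $x\in\Omega\cap B_{2\rho}$ and $c\,m(x)>t$, then $1+g(t)\le C|x|^{-\gamma'}$, by \eqref{e:point} and because $|x|\le d$. The set of such $x$ thus has measure at most $C(1+g(t))^{-N/\gamma'}$. Integrating in $t$ and using \eqref{e:mass}, we get
\[
c^2\le\int_{\Omega\cap B_{2\rho}}c\,m\le C\int_0^\infty(1+g(t))^{-N/\gamma'}dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}, case 1]
Take $g(t)=\max\{C_ft^{q-1},K_f\}$. Then \eqref{e:f} holds, and $2(1+g(t))\ge1+K_f+C_ft^{q-1}$. A change of variable gives
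\[
\int_0^\infty(1+g(t))^{-N/\gamma'}dt\le2^{N/\gamma'}\,\Theta^{-\frac1{q-1}}\int_0^\infty(1+\tau^{q-1})^{-N/\gamma'}d\tau .
\]
The last integral is finite because $p>1$. So Proposition \ref{p:int} applies when $\Theta$ is large.
\end{proof}

\begin{remark}\label{r:log}
Proposition \ref{p:int} also applies to $g(t)=K(1+t)^{\gamma'/N}\log^\beta(e+t)$, with $\beta>\gamma'/N$ and $K$ large. This does not require \eqref{e:hom}.
\end{remark}

\subsection{The mass critical case}

Let $\sigma=\gamma'/N=\bar q-1$. If $g$ grows like $t^\sigma$, then \eqref{e:point} only bounds $m$ by a multiple of $|x|^{-N}$. We must exclude that the mass spreads over many scales. In view of Theorem \ref{th:quad}, we allow functions that are only close to a power. For $0<\delta<\sigma$, we say that $g\in\mathcal G_\delta$ if $g=\max\{k,G\}$, where $0<k\le1$, $G(0)=0$, $G>0$ on $(0,\infty)$ and
\begin{equation}\label{e:G}
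\tau^\sigma\le\frac{G(\tau t)}{G(t)}\le\tau^{\sigma-\delta}\qquad\text{for }t>0,\ 0<\tau\le1 .
\end{equation}
Such a $g$ is nondecreasing and locally Lipschitz.

\begin{proposition}\label{p:crit}
Assume \eqref{e:hom}. There are $\delta,\kappa>0$ such that, if $g\in\mathcal G_\delta$, every solution of \eqref{e:sys} satisfies
\[
g(m)\le\kappa\rho^{-\gamma'}\ \text{ in }\Omega\cap B_{2\rho},\qquad G(\rho^{-N})\le\kappa\rho^{-\gamma'} .
\]
\end{proposition}

\begin{proof}
By \eqref{e:mass}, $\sup_{\Omega\cap B_{2\rho}}m\ge c\rho^{-N}$. So, by \eqref{e:G}, the second bound follows from the first after enlarging $\kappa$.

Suppose that the first bound is false. Then there are $\delta_j\to0$, $g_j\in\mathcal G_{\delta_j}$ and solutions $(u_j,\lambda_j,m_j)$ such that
\[
\ell_j/\rho_j\to0,\qquad\text{where }\ell_j=g_j(M_j)^{-1/\gamma'},\quad M_j=\sup_{\Omega\cap B_{2\rho_j}}m_j .
\]
In particular $\ell_j\to0$ and $\ell_j^{\gamma'}\lambda_j\to0$.

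\emph{Step 1: blow-up.} Let $v_j$ be the rescaling \eqref{e:scale} of $u_j$ around $0$. Set
\[
\mu_j(y)=\frac{m_j(\ell_jy)}{M_j},\qquad b_j=\nabla H^{\ell_j}(\nabla v_j),\qquad\hat g_j(\tau)=\frac{g_j(M_j\tau)}{g_j(M_j)} .
\]
Since $g_j(M_j)\to\infty$, \eqref{e:G} shows that $\hat g_j(\tau)\ge\tau^\sigma$ on $[0,1]$ for large $j$, and that $\hat g_j(\tau)\to\tau^\sigma$ uniformly there. Hence \eqref{e:point} gives $\mu_j\le\min\{1,C|y|^{-N}\}$ for $|y|<2\rho_j/\ell_j$. It follows that $\mu_j$ takes the value $1$ at a bounded distance from $0$.

By \eqref{e:gradA}, and by Lemma \ref{l:grad} with $r=\ell_j$ near the origin,
\[
|\nabla v_j|^\gamma+|b_j|^{\gamma'}\le C(1+|y|)^{-\gamma'}\qquad\text{for }|y|\le\rho_j/\ell_j .
\]
Local elliptic estimates bound $v_j$ in $W^{2,s}_{\rm loc}$ and $\mu_j$ in $W^{1,s}_{\rm loc}$, up to the boundary. Along a subsequence, $v_j\to v$ in $C^1_{\rm loc}$, $\mu_j\to\mu\not\equiv0$ locally uniformly, and $b_j\to b$ weakly$^*$. On the half-space $\Pi=\{y_N>0\}$ we obtain
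\[
-\Delta v+H_\infty(\nabla v)=V:=-\min\{\mu^\sigma,A|y|^{-\gamma'}\},\qquad\dive(\nabla\mu+\mu b)=0,
\]
with the Neumann and no-flux conditions. Moreover
\begin{equation}\label{e:decay}
\mu\le C(1+|y|)^{-N},\qquad|\nabla v|\le C(1+|y|)^{1-\gamma'},\qquad|b|\le C(1+|y|)^{-1}.
\end{equation}
Passing to the limit in the subgradient inequality and in \eqref{e:hom}, we also get
\begin{equation}\label{e:euler}
b\in\partial H_\infty(\nabla v),\qquad b\cdot\nabla v=\gamma H_\infty(\nabla v)\qquad\text{a.e.\ in }\Pi .
\end{equation}
By the Harnack inequality, $\mu>0$ on $\overline\Pi$. So $V\in W^{1,s}_{\rm loc}(\overline\Pi)$, and the even extension of $v$ belongs to $W^{3,s}_{\rm loc}(\R^N)$ for all $s<\infty$.

\emph{Step 2: a Pohozaev identity.} By \eqref{e:euler}, for a.e.\ $y$ the function $H_\infty(\nabla v(\cdot))-b(y)\cdot\nabla v(\cdot)$ has a minimum at $y$. Thus $\nabla[H_\infty(\nabla v)]=D^2v\,b$ a.e. The function $z=y\cdot\nabla v+(\gamma'-2)v$ satisfies the Neumann condition on $\partial\Pi$. Using \eqref{e:euler} and $(\gamma'-1)\gamma=\gamma'$, we compute
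\[
-\Delta z+b\cdot\nabla z=\gamma'V+y\cdot\nabla V .
\]

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$ is radial, nonnegative and equal to $1$ on $B_1$. Let $z_R=(\gamma'-2)v(Re_N)$. On $\Pi\cap(B_{2R}\setminus B_R)$, \eqref{e:decay} gives $|z-z_R|\le CR^{2-\gamma'}$. Since $|\Delta v|\le C|y|^{-\gamma'}$, the $W^{2,2}$ estimate shows that the mean of $|\nabla z|$ on this set is at most $CR^{1-\gamma'}$. Testing the equation for $\mu$ with $\chi_R(z-z_R)$ therefore yields
\begin{equation}\label{e:poh}
\int_\Pi\chi_R\,\mu\,(\gamma'V+y\cdot\nabla V)=O(R^{-\gamma'}).
\end{equation}

Let $W=|V|^{1+1/\sigma}$, so that $W\le C|y|^{-N-\gamma'}$. Almost everywhere,
\[
\mu\,(\gamma'V+y\cdot\nabla V)=-\frac\sigma{1+\sigma}\big[(N+\gamma')W+y\cdot\nabla W\big].
\]
Indeed, both sides vanish a.e.\ where $V=-A|y|^{-\gamma'}$, while elsewhere $V=-\mu^\sigma$ and $W=\mu^{1+\sigma}$. We insert this in \eqref{e:poh} and integrate by parts. Since $y$ is tangent to $\partial\Pi$, we find $\gamma'\int_\Pi\chi_RW=O(R^{-\gamma'})$. Hence $W\equiv0$, which contradicts $\mu>0$.
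\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}, case 2]
Take $G(t)=C_ft^\sigma$ and $k=\min\{K_f,1\}$. Then \eqref{e:f} holds. If a solution exists, Proposition \ref{p:crit} gives $\Theta=C_f\le\kappa$.
\end{proof}

\subsection{The exact constant in the quadratic case}

Let $H(\xi)=|\xi|^2$, so that $\sigma=2/N$. By (F1), $m$ is a multiple of $e^{-2u}$. Hence \eqref{e:sys} is equivalent, through $\phi=\sqrt m$, to
\begin{equation}\label{e:nls}
-\Delta\phi+f(x,\phi^2)\phi=\lambda\phi,\qquad\partial_n\phi=0,\qquad\phi>0\text{ on }\Ob,\qquad\textstyle\int_\Omega\phi^2=1 .
\end{equation}
Recall that every positive solution of $-\Delta\Psi+\Psi=\Psi^{1+4/N}$ in $\R^N$ that vanishes at infinity is a translate of $Q$ \cite{GNN,K}. We show that a high cap creates no further solutions.

\begin{lemma}\label{l:Q}
There is $A_N$ such that, if $A\ge A_N$, every positive solution $\Psi\in C^2(\R^N)$ of
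\[
-\Delta\Psi+\Psi=U\Psi,\qquad U=\min\{\Psi^{4/N},A|y|^{-2}\},
\]
that vanishes at infinity is a translate of $Q$.
\end{lemma}

\begin{proof}
It suffices to prove that $\Psi^{4/N}\le A|y|^{-2}$ everywhere. The nonlinearity $t\min\{t^{4/N},A|y|^{-2}\}-t$ is nonincreasing in $|y|$. Uniformly in $y$, it is locally Lipschitz in $t$, with slope at most $-1/2$ for small $t$. So the moving plane method \cite{GNN,LN} applies to the planes $\{y\cdot e=\tau\}$, $|e|=1$, starting from $\tau=+\infty$. Either $\Psi$ is symmetric about one such plane with $\tau>0$, or the planes reach $\tau=0$ for every $e$.

In the first case $U$ is symmetric about the same plane, by the equation. A point off the plane and its mirror image have the same values of $\Psi$ and $U$, but different values of $|y|$. This forces $U=\Psi^{4/N}$ at both points, as required.

In the second case $\Psi$ and $U$ are nonincreasing functions of $r=|y|$. Let $\Lambda$ be the first Dirichlet eigenvalue of $B_1$. Since $\Psi>0$ and $-\Delta\Psi\ge(U(r)-1)\Psi$ in $B_r$, we have $U(r)\le1+\Lambda r^{-2}$. Let $r_1=\sqrt{N\Lambda}$ and $A>(N+1)\Lambda$. For $r\le r_1$ we get $U(r)<Ar^{-2}$, and so $U=\Psi^{4/N}$ there. In particular $\Psi(r_1)^{4/N}\le1+1/N$.

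Next, the function $E=(\Psi')^2-\Psi^2+\frac N{N+2}\Psi^{2+4/N}$ satisfies
\[
E'=-\frac{2(N-1)}r(\Psi')^2+2\Psi\Psi'(\Psi^{4/N}-U)\le0,\qquad\liminf_{r\to\infty}E\ge0 .
\]
Thus $E\ge0$, which gives $\Psi'\le-\Psi/\sqrt{N+2}$ for $r\ge r_1$. Hence $r^2\Psi^{4/N}$ is bounded on $[r_1,\infty)$ by a constant depending only on $N$. We take $A_N$ larger than this constant as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quad}]
\emph{1.} Weinstein's inequality \cite{W} states that
\[
\int_{\R^N}|\psi|^{2\bar q}\le\bar q\,\|Q\|_2^{-4/N}\|\nabla\psi\|_2^2\|\psi\|_2^{4/N}\qquad\text{for }\psi\in H^1(\R^N).
\]
Fix $C'\in(C_f,C^*)$. By flattening and even reflection, each point of $\Ob$ has a neighborhood such that the same inequality holds on $\Omega$, with constant $\bar q/C'$, for all $\psi\in H^1(\Omega)$ supported in that neighborhood.

Take a finite smooth partition $\sum\chi_i^2=1$ subordinate to these neighborhoods. If $\|\phi\|_2=1$, the inequalities of Minkowski and H\"older give
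\[
\|\phi^2\|_{\bar q}\le\sum_i\Big(\frac{\bar q}{C'}\|\nabla(\chi_i\phi)\|_2^2\Big)^{1/\bar q}\big(\|\chi_i\phi\|_2^2\big)^{1-1/\bar q}
\le\Big(\frac{\bar q}{C'}\sum_i\|\nabla(\chi_i\phi)\|_2^2\Big)^{1/\bar q}.
\]
The last sum is at most $\|\nabla\phi\|_2^2+\sup\sum_i|\nabla\chi_i|^2$. Hence $\int_\Omega|\nabla\phi|^2+F(x,\phi^2)$ is coercive in $H^1(\Omega)$ on the unit sphere of $L^2$. As $H^1(\Omega)$ embeds compactly in $L^{2\bar q}$, there is a nonnegative minimizer. By elliptic regularity, the strong maximum principle and Hopf's lemma, it solves \eqref{e:nls}.

\emph{2.} Fix $A\ge A_N$ satisfying \eqref{e:A}. For large integers $j$ let
\[
G_j(t)=\max\{C_ft^\sigma,\ j\,t^{\sigma-1/j}\},\qquad g_j=\max\{1,G_j\}\in\mathcal G_{1/j}.
\]
Each corresponding coupling satisfies \eqref{e:f} with the given $C_f$ and some $K_f$ depending on $j$. Suppose that each of them admits a solution $(\phi_j,\lambda_j)$. By Proposition \ref{p:crit},
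\[
a_j:=\rho_j^2G_j(\rho_j^{-N})=\max\{C_f,\ j\rho_j^{N/j}\}\le\kappa .
\]
Hence $\rho_j\to0$, and $a_j\to a\ge C_f$ along a subsequence. By \eqref{e:G}, $\rho_j^2g_j(\rho_j^{-N}\tau)\to a\tau^\sigma$ locally uniformly in $\tau\ge0$.

By \eqref{e:rho}, the function $\psi_j(y)=\rho_j^{N/2}\phi_j(\rho_jy)$ solves, on $\Omega/\rho_j$ and with the Neumann condition,
\[
-\Delta\psi_j+4A\psi_j=\min\{\rho_j^2g_j(\rho_j^{-N}\psi_j^2),\,A|y|^{-2}\}\,\psi_j,\qquad\textstyle\int\psi_j^2=1 .
\]
The minimum is uniformly bounded, by Proposition \ref{p:crit}, and it is at most $A$ outside $B_1$. For $R\ge1$, test the equation with $\chi^2\psi_j$, where $\chi=0$ in $B_R$, $\chi=1$ outside $B_{2R}$ and $|\nabla\chi|\le1/R$. This gives $3A\int_{\{|y|>2R\}}\psi_j^2\le R^{-2}$.

By local elliptic estimates, a subsequence therefore converges, with no loss of mass, to a solution on $\Pi$. Its even extension $\psi$ is positive, of class $C^2$, vanishes at infinity, and satisfies
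\[
-\Delta\psi+4A\psi=\min\{a\psi^{4/N},A|y|^{-2}\}\psi\ \text{ in }\R^N,\qquad\int_{\R^N}\psi^2=2 .
\]
Lemma \ref{l:Q} applies to $\Psi(y)=(a/(4A))^{N/4}\psi(y/\sqrt{4A})$, and gives $\int Q^2=\int\Psi^2=2a^{N/2}$. So $a=C^*$, which contradicts $a\ge C_f>C^*$.
\end{proof}

\end{document}
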